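\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathcal{E}}

\begin{document}

\title[Extremals for Adams inequalities of Adimurthi--Druet type]{Existence and Nonexistence of Extremals for Adams inequalities with Adimurthi--Druet type perturbation in any order and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Adams inequality with a perturbation of Adimurthi--Druet type,
\[
S(\alpha)=\sup_{\substack{u\in W_0^{m,p}(\Omega)\\ \|\nabla^m u\|_p\le 1}}\int_\Omega\exp\Big(\beta\,(1+\alpha\|u\|_q^p)^{\frac1{p-1}}|u|^{\frac p{p-1}}\Big)dx .
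\]
Here $\Omega\subset\R^n$ is a bounded Lipschitz domain, $1\le m<n$, $p=n/m$, $1\le q<\infty$, $\beta$ is Adams' sharp constant, and $\alpha$ lies below the associated first eigenvalue $\lambda$. We prove that $S(\alpha)$ is attained for every $\alpha\in(0,\lambda)$ if and only if $n>2m$. When $n\le 2m$, extremals exist for small $\alpha$ and do not exist for $\alpha$ close to $\lambda$. Such a loss of extremals was previously known only for $m=1$, $n=2$. The proof weighs the perturbation against the exponential term in an expansion of the functional along concentrating sequences. The expansion rests on a comparison, in energy, between non-radial functions and a radial model. It needs no maximum principle and no classification of bubbles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain, let $1\le m<n$ be an integer, and put $p=n/m$ and $p'=p/(p-1)$. We write $\nabla^m=\Delta^{m/2}$ for even $m$ and $\nabla^m=\nabla\Delta^{(m-1)/2}$ for odd $m$. The space $W_0^{m,p}(\Omega)$, normed by $\|\nabla^mu\|_p$, embeds into every $L^q(\Omega)$ with $q<\infty$, although it contains unbounded functions. For $m=1$, Trudinger \cite{Tru} proved exponential integrability and Moser \cite{Mos} found the best exponent. Adams \cite{A} then showed for every $m$ that
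\begin{equation}\label{adams}
\sup_{u\in W_0^{m,p}(\Omega),\ \|\nabla^mu\|_p\le1}\int_\Omega e^{\beta|u|^{p'}}dx<\infty,
\end{equation}
where
\[
\beta=\frac n{\omega_{n-1}}\left(\frac{\pi^{n/2}2^m\,\Gamma(\lceil m/2\rceil)}{\Gamma(n/2-\lfloor m/2\rfloor)}\right)^{p'}
\]
cannot be enlarged, and $\omega_{n-1}$ is the area of the unit sphere.

The functional in \eqref{adams} is not weakly continuous on the unit ball, so the existence of extremals is delicate. For $m=1$ it was proved by Carleson and Chang \cite{CC} on balls, and by Flucher \cite{Flu} and Lin \cite{Lin} on general domains. Lu and Yang \cite{LY2} treated $m=2$, $n=4$, and DelaTorre and Mancini \cite{DM} treated $n=2m$.

Adimurthi and Druet \cite{AD} discovered that Moser's inequality in the plane survives when its exponent is multiplied by a factor depending on a Lebesgue norm. In the present generality, given $1\le q<\infty$, one sets
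\[
\lambda=\inf_{u\in W_0^{m,p}(\Omega)\setminus\{0\}}\frac{\|\nabla^mu\|_p^p}{\|u\|_q^p}
\]
and considers
\begin{equation}\label{S}
S(\alpha)=\sup_{u\in W_0^{m,p}(\Omega),\ \|\nabla^mu\|_p\le1}\int_\Omega\exp\Big(\beta\,(1+\alpha\|u\|_q^p)^{\frac1{p-1}}|u|^{p'}\Big)dx .
\end{equation}
The theorem of \cite{AD} says that, for $m=1$ and $n=q=2$, $S(\alpha)$ is finite exactly when $\alpha<\lambda$. For $m=1$ and $q=n\ge3$, Yang \cite{Y1} proved the same statement and obtained extremals for all $\alpha\in[0,\lambda)$. In the Hilbert case $n=2m$, finiteness is also known for all $\alpha<\lambda$, but extremals have been obtained only for small $\alpha$. See \cite{LY1} for $n=2$, $q>1$, \cite{LY2} for $n=4$, $q=2$, and \cite{DM} for all even $n$ and $q=2$. A singular version in dimension four is studied in \cite{WZ}.

In the plane, a restriction on $\alpha$ is unavoidable. Mancini and Thizy \cite{MT} proved that for $m=1$ and $n=q=2$ there is no extremal when $\alpha$ is close to $\lambda$; see \cite{Y2} for closed surfaces. They used sharp energy expansions of the kind developed in \cite{MaM,MM,DT}. Related criteria for perturbed nonlinearities appear in \cite{Thi,IMNS}. More recently, Chen, Jiang, Lu and Zhu \cite{CJLZ} determined which additive Lebesgue perturbations can destroy the extremals of Moser's inequality on a planar domain. Their idea is to weigh two corrections to the energy of a concentrating maximizer, one from the exponential term and one from the Lebesgue term. They compare the maximizer with a radial function in a ball where it still exceeds a fixed fraction of its maximum, and they handle the exterior of this ball by truncation.

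These results leave open the following question: for which orders and dimensions do the extremals of \eqref{S} persist on the whole interval $(0,\lambda)$? As far as we know, the answer has not been known for any $m\ge2$, even for the bi-Laplacian in a ball of $\R^4$, nor for $n=2$ and $q\neq2$. We answer it in all cases. From now on $\Omega$ is a bounded Lipschitz domain and $1\le q<\infty$.

\begin{theorem}\label{th1}
Let $n>2m$. Then $S(\alpha)$ is finite and attained for every $\alpha\in(0,\lambda)$.
\end{theorem}

\begin{theorem}\label{th2}
Let $m<n\le2m$. Then $S(\alpha)$ is finite for every $\alpha\in(0,\lambda)$, and there are numbers $0<\alpha_*\le\alpha^*<\lambda$ such that $S(\alpha)$ is attained for $0<\alpha<\alpha_*$ and is not attained for $\alpha^*<\alpha<\lambda$.
\end{theorem}

Thus the different behavior found in \cite{Y1} and \cite{MT} reflects a dichotomy between $p>2$ and $p\le2$. We do not know whether one can always take $\alpha_*=\alpha^*$.

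Let us describe the proof, whose scheme is taken from \cite{CJLZ}. Suppose that a function concentrates on a ball of volume about $e^{-L}$. Three corrections to the functional then compete. The region away from the peak contributes a gain of order $L^{-1/(p-1)}$. The peak contributes a relative gain of order $L^{-1}$. The perturbation causes a relative loss of order $Y^2/L$, where $Y\approx\alpha L\|u\|_q^p$; in the plane, this quadratic loss was identified in \cite{MT}. If $p>2$, the first gain dominates. If $p\le2$, the outcome depends on $Y$, which is small with $\alpha$ and tends to infinity as $\alpha\to\lambda$.

Two difficulties arise. First, the pointwise comparison with radial solutions in \cite{DT,CJLZ} uses second order tools, together with the classification and nondegeneracy of bubbles. We do not have these for general $m$ and $n$. Instead we measure the distance from the radial Moser profile by a convexity remainder, which we call the excess, and we choose the center and scale of the profile by a minimization. Second, the concentration level is not explicit, and it diverges as $\alpha\to\lambda$. We therefore never compute it. We compare a function with the one obtained by lengthening or shortening the annular neck between its peak and its exterior. Shortening gives existence, and lengthening gives nonexistence.

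Section 2 introduces the excess and constructs the test functions. Section 3 contains the blow-up analysis, the estimates of the exponential term and the proofs of both theorems. Two auxiliary lemmas are proved in the Appendix.

The letters $C$ and $c$ stand for positive constants whose values may change. Unless otherwise stated, they depend only on $m,n,q,\Omega$, and in particular not on $\alpha\in[0,\lambda]$.

\section{Preliminary results and the construction of test functions}

Dilating $\Omega$ multiplies $\alpha$ and $\lambda$ by the same factor, so we assume that $\operatorname{diam}\Omega<1$. Functions in $W_0^{m,p}(\Omega)$ are extended by zero. The Lipschitz assumption enters through two standard facts. The first is that
\begin{equation}\label{dens}
|B(z,r)\setminus\Omega|\ge cr^n\qquad\text{for }z\notin\Omega,\ 0<r\le1 .
\end{equation}
The second is that a function of $W^{m,p}(\R^n)$ vanishing outside $\Omega$ belongs to $W_0^{m,p}(\Omega)$.

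\subsection{A homogeneous form of the problem}
Put $D=\beta^{-1/p'}\nabla^m$. By a \emph{field} we mean a scalar function if $m$ is even and an $\R^n$-valued function if $m$ is odd. We use two results of Adams \cite{A}. First, $w=K*Dw$ for $w\in W_0^{m,p}(\Omega)$, where $K(z)$ is a multiple of $|z|^{m-n}$ for even $m$ and of $z|z|^{m-n-1}$ for odd $m$, with
\[
|K(z)|^{p'}=\frac n{\omega_{n-1}|z|^n}.
\]
Second, if $f$ is supported in a ball $B$ and $\|f\|_p\le1$, then
\begin{equation}\label{pot}
\int_B\exp\big((|K|*|f|)^{p'}\big)dx\le C|B| .
\end{equation}

If $f\in L^p$ has compact support, then $K*f\in W^{m,p}_{loc}$ by Calder\'on--Zygmund theory. We call such a field \emph{admissible} if $m$ is even, or if $m$ is odd and $f$ is a gradient. For admissible $f$ we have $D(K*f)=f$. We also need Hedberg's inequality \cite{Hed},
\begin{equation}\label{hed}
\int_{B(x,r)}|K(x-y)||f(y)|\,dy\le Cr^m\mathcal Mf(x),
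\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator, which is bounded on $L^p$.

For $w\in W_0^{m,p}(\Omega)\setminus\{0\}$ define
\[
E=\|Dw\|_p^p,\quad X=\alpha\beta^{1-p}\|w\|_q^p,\quad \Lambda=\frac{E^2}{E+X},\quad Y=E-\Lambda,\quad v=\Lambda^{-1/p}w .
\]
We write $E(w)$, $X(w)$, and so on when necessary. Note that
\begin{equation}\label{XY}
\|Dv\|_p^p=1+\frac XE,\qquad \frac Y\Lambda=\frac XE,\qquad X-Y=\frac{X^2}{E+X}=\frac{Y^2}\Lambda .
\end{equation}
For $u=w/\|\nabla^mw\|_p$, the exponent in \eqref{S} equals $|v|^{p'}$. The integral in \eqref{S} is strictly increasing along rays. Hence our problem is equivalent to
\[
S_*(\alpha):=S(\alpha)-|\Omega|=\sup_{w\ne0}\Phi(w),\qquad \Phi(w)=\int_{\R^n}\big(e^{|v|^{p'}}-1\big)dx .
\]
The functional $\Phi$ is unchanged when $w$ is multiplied by a nonzero constant.

By convexity, the function
\[
R:=|v|^{p'}-p'w+(p'-1)\Lambda=\Lambda\Big(\Big|\frac w\Lambda\Big|^{p'}-1-p'\Big(\frac w\Lambda-1\Big)\Big)
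\]
is nonnegative. For $\Lambda\ge2$, Taylor's formula and convexity give
\begin{equation}\label{R}
1-e^{-R}\le C\frac{(w-\Lambda)^2}\Lambda,\qquad\text{and}\qquad R\ge\frac c\Lambda\quad\text{where }|w-\Lambda|\ge1 .
\end{equation}

\subsection{The excess over the radial profile}
In the rest of this section the origin is an arbitrary point of $\overline\Omega$, and the constants do not depend on this point. We use the logarithmic notation
\[
B_t=B(0,e^{-t/n}),\qquad A_{s,t}=B_s\setminus B_t,\qquad A_t=A_{t,t+1}.
\]
Thus $\overline\Omega\subset B_0$ and $|B_t|=e^{-t}|B_0|$. The radial model is
\[
g(y)=|K(-y)|^{p'-2}K(-y).
\]
It is homogeneous of degree $-m$, and
\[
|g|^p=|K|^{p'}=K(-y)\cdot g(y),\qquad \int_{A_{s,t}}|g|^p\,dy=t-s .
\]
For a field $h$ put
\[
b_h=|h|^p-|g|^p-pK(-y)\cdot(h-g),\qquad a_t(h)=\int_{\R^n\setminus B_t}K(-y)\cdot h(y)\,dy .
\]
Let $\Psi(s)=(1+s)^p-1-ps$. Considering small and large values of $|h-g|/|g|$ separately, we see that
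\begin{equation}\label{psi}
c\,|g|^p\,\Psi\Big(\frac{|h-g|}{|g|}\Big)\le b_h\le C|g|^p\,\Psi\Big(\frac{|h-g|}{|g|}\Big).
\end{equation}
From this and Young's inequality we obtain $b_h\le C(|h|^p+|g|^p)$ and, for every $\varepsilon>0$,
\begin{equation}\label{elem}
\begin{gathered}
|K(-y)\cdot(h-g)|\le\varepsilon|g|^p+C_\varepsilon b_h,\\
|h|^p\le(1+\varepsilon)|g|^p+C_\varepsilon b_h,\qquad |h|^p\le(1+\varepsilon)b_h+C_\varepsilon|g|^p .
\end{gathered}
\end{equation}
In particular, for $s\le t$,
\begin{equation}\label{drift}
|a_t(h)-a_s(h)-(t-s)|\le\varepsilon(t-s)+C_\varepsilon\int_{A_{s,t}}b_h .
\end{equation}

\begin{definition}
Let $h\in L^p$ vanish outside $B_0$ and let $L>0$. Put $b_h^L=b_h$ on $A_{0,L}$ and $b_h^L=|h|^p$ on $B_L$. The excess of $h$ at length $L$ is
\begin{equation}\label{exc}
\Ex_L(h)=\int_{B_0}b_h^L=\|h\|_p^p+(p-1)L-p\,a_L(h).
\end{equation}
A field $h$ is called $M$-bounded if $\int_{A_t}|h|^p\le M$ for all $t\in\R$.
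\end{definition}

By \eqref{elem}, $h$ is always $C(1+\Ex_L(h))$-bounded.

\begin{lemma}\label{basic}
Let $h\in L^p$ be compactly supported and $M$-bounded.
\begin{itemize}
\item[(i)] For $1\le r<p$, $\|h\|_{L^r(B_t)}\le C_rM^{1/p}e^{-t(1/r-1/p)}$.
\item[(ii)] For $1\le r<\infty$ and $t\ge0$, $\|K*(h1_{B_t})\|_{L^r(B_0)}\le C_rM^{1/p}e^{-c_rt}$.
\item[(iii)] For $\ell\le t-n$ and $x\in B_t$,
\[
\int_{\R^n\setminus B_\ell}|K(x-y)-K(-y)||h(y)|\,dy\le CM^{1/p}e^{-(t-\ell)/n}.
\]
\item[(iv)] $\int_{B_t}|K*h-a_t(h)|\,dx\le CM^{1/p}|B_t|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply H\"older's inequality on each $A_{t+j}$, $j\ge0$, and sum. Since $K\in L^\sigma_{loc}$ for all $\sigma<p'$, (ii) follows from Young's convolution inequality and (i), used with an exponent close to $p$. In (iii) we have $|K(x-y)-K(-y)|\le C|x||y|^{-1}|K(y)|$, and we again sum over shells. For (iv), write
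\begin{equation}\label{dec}
\begin{split}
K*h(x)-a_t(h)={}&K*(h1_{B_{t-n}})(x)-\int_{A_{t-n,t}}K(-y)\cdot h\,dy\\
&+\int_{\R^n\setminus B_{t-n}}\big(K(x-y)-K(-y)\big)\cdot h\,dy .
\end{split}
\end{equation}
The last two terms are $O(M^{1/p})$ on $B_t$. The $L^1(B_t)$ norm of the first is at most $Ce^{-t/p}\|h\|_{L^1(B_{t-n})}\le CM^{1/p}e^{-t}$.
\end{proof}

The excess controls the distance to the boundary.

\begin{lemma}\label{interior}
There is $C_0$ with the following property. If $w\in W_0^{m,p}(\Omega)$, $M\ge1+\Ex_L(Dw)$ and $L\ge C_0M$, then $w\ge1$ on at least half of $B_{C_0M}$, and $B_{C_0M+n}\subset\Omega$.
\end{lemma}

\begin{proof}
Let $t=C_0M$ with $C_0$ large. By \eqref{drift}, $a_t(Dw)\ge t/2-CM\ge1+t/4$. Lemma \ref{basic}(iv) and Chebyshev's inequality give
\[
|\{w<1\}\cap B_t|\le(C/C_0)|B_t| .
\]
This proves the first claim. If $B_{t+n}$ contained a point outside $\Omega$, then by \eqref{dens} $w$ would vanish on a subset of $B_t$ of measure $c|B_t|$. This is impossible for large $C_0$.
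\end{proof}

The excess also controls the Lebesgue norm, with the sharp constant. The proof is in the Appendix.

\begin{lemma}\label{eigen}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $w\in W_0^{m,p}(\Omega)$ and $L>0$,
\[
\lambda\beta^{1-p}\|w\|_q^p\le(1+\varepsilon)\Ex_L(Dw)+C_\varepsilon .
\]
\end{lemma}

We measure the mass of the peak by
\[
\mu_L(w,s)=e^L\int_{B_{L-s}}e^{p'(w-a_L(Dw))}dx .
\]
By \eqref{exc},
\begin{equation}\label{id}
|v|^{p'}=\frac{Y-\Ex_L(Dw)}{p-1}+L+p'\big(w-a_L(Dw)\big)+R .
\end{equation}
Since $R\ge0$, it follows that
\begin{equation}\label{low}
\Phi(w)\ge e^{(Y-\Ex_L(Dw))/(p-1)}\mu_L(w,s)-|B_{L-s}| .
\end{equation}
When the excess is bounded, this estimate improves by the two gains described in the Introduction.

\begin{lemma}\label{gain}
For every $M_0\ge1$ there are $c_0,s_0>0$ with the following property. If $s\ge s_0$, $N=4s$ and $1+\Ex_N(Dw)\le M_0$, then $E(w)\ge c_0s$ and
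\[
\Phi(w)\ge e^{(Y-\Ex_N(Dw))/(p-1)}\mu_N(w,s/2)+c_0\big(s^{-1}+s^{1-p'}\big).
\]
\end{lemma}

\begin{proof}
In this proof the constants may depend on $M_0$. Write $a_t=a_t(Dw)$. By \eqref{drift} and H\"older's inequality, $N/2-C\le a_N\le N^{1/p'}E^{1/p}$. By \eqref{elem}, $E\le CN$, and by Lemma \ref{basic}(ii), $0\le Y\le X\le C$. Hence $E$ and $\Lambda$ are comparable to $s$.

By Lemma \ref{interior}, $w\ge1$ on a subset of $\Omega\setminus B_{N-s/2}$ of measure at least $c$. This set contributes at least $c\Lambda^{1-p'}$ to $\Phi(w)$.

By Lemma \ref{basic}(iv), there is $C'$ such that $|w-a_t|\le C'$ on at least half of $B_t$, for every $t$. By \eqref{drift} we can fix $j$, depending only on $M_0$ and the data, so that
\[
2C'+2\le a_N-a_{N-j}\le C .
\]
Then $|a_t-\Lambda|\ge C'+1$ for $t=N$ or for $t=N-j$. So there is a subset of $B_{N-j}\subset B_{N-s/2}$, of measure at least $ce^{-N}$, on which $|w-\Lambda|\ge1$ and $w\ge a_N-C$. On this subset, \eqref{R} and \eqref{id} give
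\[
e^{|v|^{p'}}-e^{|v|^{p'}-R}\ge R\,e^{|v|^{p'}-R}\ge ce^N/s .
\]
Both contributions were discarded in \eqref{low}. Adding them, and noting that $|B_{N-s/2}|$ is exponentially small in $s$, proves the lemma.
\end{proof}

\subsection{Changing the length of the neck}
Our test functions are obtained by replacing $Dw$ with $g$ on an annulus. For odd $m$ the new field must remain a gradient. The next lemma, proved in the Appendix, arranges this.

\begin{lemma}\label{cut}
Let $h=Dw$ with $w\in W_0^{m,p}(\Omega)$, and let $t\ge0$. There are fields $h^{\rm out}$ and $h^{\rm in}$, both gradients on $\R^n\setminus\{0\}$ if $m$ is odd, such that
\[
(h^{\rm out},h^{\rm in})=(h,g)\ \text{ outside }B_t,\qquad (h^{\rm out},h^{\rm in})=(g,h)\ \text{ in }B_{t+1},
\]
and $\int_{A_t}(b_{h^{\rm out}}+b_{h^{\rm in}})\le C\int_{A_t}b_h$.
\end{lemma}

We call these fields the \emph{cuts} of $h$ at $t$. If $h$ is $M$-bounded with $M\ge1$, they are $CM$-bounded. Next we restore the boundary conditions, at an exponentially small cost.

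\begin{lemma}\label{correct}
Let $w\in W_0^{m,p}(\Omega)$, $B_\ell\subset\Omega$ and $t\ge\ell+2n$. Let $\tilde h$ be an admissible field equal to $Dw$ outside $B_t$. Suppose that both fields are $M$-bounded, with $M\ge1$. Then there is $\tilde w\in W_0^{m,p}(\Omega)$ such that $\tilde w=K*\tilde h$ in $B_t$ and, for all $N\ge t$,
\[
|X(\tilde w)-X(w)|+|a_N(D\tilde w)-a_N(\tilde h)|+|\Ex_N(D\tilde w)-\Ex_N(\tilde h)|\le CMe^{-c(t-\ell)} .
\]
\end{lemma}

\begin{proof}
Let $z=K*(\tilde h-Dw)$. Let $\chi\in C_c^\infty(B_\ell)$ be a dilate of a fixed cut-off function, with $\chi=1$ on $B_{\ell+n}$. Put $\tilde w=w+\chi z$. Lemma \ref{basic}(ii) gives $\|w\|_q\le CM^{1/p}$ and $\|\chi z\|_q\le CM^{1/p}e^{-ct}$, and the estimate for $X$ follows.

Since $Dz=\tilde h-Dw$, the field $\xi=D\tilde w-\tilde h=D((\chi-1)z)$ vanishes outside $A_{\ell,\ell+n}$. On this annulus, Lemma \ref{basic}(i) bounds the derivatives of $z$ of order $j\le m$ by $Ce^{\ell(n-m+j)/n}M^{1/p}e^{-t/p'}$. Therefore
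\[
\|\xi\|_p\le CM^{1/p}e^{-(t-\ell)/p'} .
\]
The other two estimates now follow from \eqref{exc} and H\"older's inequality on $A_{\ell,\ell+n}$.
\end{proof}

The first construction discards the peak and replaces it with the radial model.

\begin{proposition}\label{complete}
Let $w\in W_0^{m,p}(\Omega)$, $B_\ell\subset\Omega$ and $t\ge\ell+2n$. If $h=Dw$ is $M$-bounded with $M\ge1$, then
\[
(p-1)\log S_*(\alpha)\ge X(w)-\int_{A_{0,t}}b_h-C\int_{A_t}b_h-CMe^{-c(t-\ell)}-C .
\]
\end{proposition}

\begin{proof}
Cut $h$ at $t$, and for large $N$ put $\tilde h=h^{\rm out}-g1_{B_N}$. This field is admissible, because $g$ is radial, and it is $CM$-bounded. Moreover,
\[
\Ex_N(\tilde h)\le\int_{A_{0,t}}b_h+C\int_{A_t}b_h .
\]
Apply Lemma \ref{basic}(iii) separately to $g1_{A_{t+1,N}}$ and to the rest of $\tilde h$. For large $N$ this gives
\[
|K*\tilde h-a_N(\tilde h)|\le C+CM^{1/p}e^{-(N-t)/n}\le C\quad\text{in }B_{N+n}.
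\]
Hence the function $\tilde w$ of Lemma \ref{correct} satisfies
\[
\log\mu_N(\tilde w,0)\ge-C-CMe^{-c(t-\ell)} .
\]
As $N\to\infty$, $X(\tilde w)$ stays bounded, while $E(\tilde w)\ge N-t-1$. Thus $X(\tilde w)-Y(\tilde w)\to0$ by \eqref{XY}. It remains to apply \eqref{low} to $\tilde w$ and let $N\to\infty$.
\end{proof}

\begin{corollary}\label{infty}
$S_*(\alpha)\to\infty$ as $\alpha\uparrow\lambda$.
\end{corollary}

\begin{proof}
By monotone convergence it suffices to show that $S_*(\lambda)=\infty$, so let $\alpha=\lambda$. The embedding into $L^q$ is compact, so there is $z\in W_0^{m,p}(\Omega)$ with $E(z)=X(z)=1$. Changing the sign of $z$ if necessary, we can place the origin at a point of $\Omega$ where $|K|*|Dz|$ and $\mathcal M(|Dz|^p)$ are finite and $K*Dz>0$. Then $a_t(Dz)$ has a positive limit as $t\to\infty$.

Apply Proposition \ref{complete} to $w=t^2z$, with $M=t^{2p}$ and a fixed $\ell$. We have $\int_{A_t}b_h\le C+O(t^{2p}e^{-t})$ and
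\[
X(w)-\int_{A_{0,t}}b_h\ge p\,t^2a_t(Dz)-(p-1)t .
\]
The right-hand side tends to infinity with $t$.
\end{proof}

The second construction keeps both the peak and the exterior, and changes the length from $L$ to $N$.

\begin{proposition}\label{neck}
There is $C_1$ with the following property. Let $w\in W_0^{m,p}(\Omega)$, $h=Dw$, $M=1+\Ex_L(h)$, $s\ge C_1M$ and $L,N\ge4s$. Put
\[
\kappa=\int_{A_{s,2s}\cup A_{L-2s,L-s}}b_h .
\]
Then there is $\tilde w\in W_0^{m,p}(\Omega)$ with $E(\tilde w)\ge N-4s$ and
\begin{gather*}
\Ex_N(D\tilde w)\le\Ex_L(h)+\frac{C\kappa}s+Ce^{-cs},\qquad |X(\tilde w)-X(w)|\le Ce^{-cs},\\
\mu_N(\tilde w,s/2)\ge(1-Ce^{-cs})\,\mu_L(w,s/2).
\end{gather*}
\end{proposition}

\begin{proof}
As in De Giorgi's slicing argument, choose shells $A_{t_1}\subset A_{s,2s}$ and $A_{t_2}\subset A_{L-2s,L-s}$ on each of which the integral of $b_h$ is at most $2\kappa/s$. Let $h^{\rm out}$ come from the cut at $t_1$, and $h^{\rm in}$ from the cut at $t_2$.

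Put $\theta=e^{(N-L)/n}$ and write $f_\theta=\theta^mf(\theta\,\cdot)$ for a field $f$. This dilation fixes $g$, preserves the $L^p$ norm, and shifts the logarithmic variable by $N-L$. Define
\[
\tilde h=h^{\rm out}+(h^{\rm in})_\theta-g .
\]
Then $\tilde h=h^{\rm out}$ outside $B_{2s}$ and $\tilde h=(h^{\rm in})_\theta$ in $B_{2s}$. In particular, $\tilde h$ equals $h$ outside $B_s$, $g$ on $A_{2s,N-2s}$, and $h_\theta$ in $B_{N-s}$. It is admissible and $CM$-bounded, and
\[
\Ex_N(\tilde h)\le\Ex_L(h)+C\kappa/s .
\]
By homogeneity, $K*h_\theta(x)=w(\theta x)$ and $a_N(h_\theta)=a_L(h)$. Lemma \ref{basic}(iii), applied to $\tilde h-h_\theta$, therefore gives
\[
\big|\big(K*\tilde h(x)-a_N(\tilde h)\big)-\big(w(\theta x)-a_L(h)\big)\big|\le CM^{1/p}e^{-s/(2n)}
\]
for $x\in B_{N-s/2}$.

If $C_1$ is large, Lemma \ref{interior} gives $B_{s/2}\subset\Omega$. Let $\tilde w$ be given by Lemma \ref{correct} with $\ell=s/2$ and $t=s$. Since $M\le s$, the errors in that lemma and in the last display are $O(e^{-cs})$. All the assertions follow, the last one by the change of variables $x\mapsto\theta x$.
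\end{proof}

\section{Existence and nonexistence of extremals for the perturbed Adams inequalities}

We first show that compactness can fail only if the weak limit vanishes. This is a form of Lions' concentration-compactness principle \cite{Lions}; see \cite{dOM} for higher order versions.

\begin{lemma}\label{lions}
Let $\alpha_k\in[0,\lambda]$, $\|\nabla^mu_k\|_p=1$ and $u_k\rightharpoonup u_0\ne0$ in $W_0^{m,p}(\Omega)$. Then, for large $k$, the corresponding integrands in \eqref{S} are bounded in $L^r(\Omega)$ for some $r>1$.
\end{lemma}

\begin{proof}
Put $f_k=\nabla^mu_k$ and $\gamma=\|f_0\|_p^p\in(0,1]$. Then $\limsup\alpha_k\|u_k\|_q^p\le\gamma$. Choose $0<\gamma'<\gamma$ with $(1+\gamma)(1-\gamma')<1$. Choose also a bounded field $\varphi$ with $\|\varphi\|_{p'}=1$ and $\int f_0\cdot\varphi>(\gamma')^{1/p}$.

Let $f_k'=f_k1_{\{|f_k|>H\}}$, so that $\|f_k'\|_1\le H^{1-p}$. Fix $H$ large. Testing with $\varphi$ gives $\|f_k-f_k'\|_p^p\ge\gamma'$ for large $k$, and hence $\|f_k'\|_p^p\le1-\gamma'$. Since
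\[
\beta^{1/p'}|u_k|\le CH+|K|*|f_k'| ,
\]
the claim follows from \eqref{pot}.
\end{proof}

In the next two subsections we consider parameters $\alpha_k\in[0,\lambda]$ and functions $w_k\neq0$ such that
\begin{equation}\label{blow}
v_k\rightharpoonup0\ \text{ in }W_0^{m,p}(\Omega),\qquad \liminf_{k\to\infty}\Phi(w_k)>0 .
\end{equation}
No upper bound on $\Phi(w_k)$ is assumed. We usually omit the index $k$, and all statements are meant for large $k$. By \eqref{XY} and the compact embedding into $L^q$,
\[
\|Dv\|_p\to1,\qquad Y/\Lambda\to0 .
\]

\subsection{Blow-up analysis and comparison with the radial profile}
For $x\in\overline\Omega$ and $t\ge0$, consider the truncated potential
\[
\sigma(x,t)=\int_{|y-x|>e^{-t/n}}K(x-y)\cdot Dv(y)\,dy .
\]
H\"older's inequality gives
\begin{equation}\label{holder}
|\sigma(x,t)|^{p'}\le(1+o(1))\,t .
\end{equation}

\begin{proposition}\label{compare}
Assume \eqref{blow}. One can choose the origin in $\overline\Omega$, depending on $k$, multiply $w_k$ by a nonzero constant, and find $L=L_k\to\infty$ so that the following holds. With $h=Dw$, $M=1+\Ex_L(h)$ and $d=L-\Lambda$,
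\begin{equation}\label{norm}
a_L(h)=\Lambda,\qquad \Ex_L(h)=Y+(p-1)d,\qquad |d|+Y+M=o(L),
\end{equation}
and
\begin{equation}\label{min}
|\sigma(x,t)|^{p'}\le t-d\qquad\text{for all }x\in\overline\Omega,\ t\ge2L/3 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a rough center and length.} Suppose that, along a subsequence, $|\sigma(x,t)|^{p'}\le(1-\varepsilon)t$ for all $x$ and all $t\ge1$, with a fixed $\varepsilon>0$. Define $t(x)$ by $e^{t(x)}=e+(\mathcal M(Dv)(x))^p$. Then \eqref{hed} gives
\[
|v(x)|\le\big((1-\varepsilon)t(x)\big)^{1/p'}+C .
\]
Since $\int_\Omega e^{t(x)}dx\le C$, the functions $e^{|v|^{p'}}$ are bounded in $L^r(\Omega)$ for some $r>1$. As $v\to0$ in measure, we get $\Phi(w)\to0$, contrary to \eqref{blow}.

Hence there are $x^0\in\overline\Omega$ and $L^0\ge1$ with $|\sigma(x^0,L^0)|^{p'}/L^0\to1$. For bounded $t$, the truncated kernels form a relatively compact subset of $L^{p'}(\Omega)$, so $\sigma\to0$ uniformly there. Thus $L^0\to\infty$.

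Place the origin at $x^0$ for the moment, and choose the sign of $v$ so that $\sigma(0,L^0)>0$. H\"older's inequality is asymptotically an equality at $(0,L^0)$. The uniform convexity of $L^p$ therefore yields
\[
\big\|Dv-(L^0)^{-1/p}g1_{A_{0,L^0}}\big\|_p\to0 .
\]
For $x\in\overline\Omega$ and $t\ge0$ we have
\[
\int_{B_0\cap\{|y-x|>e^{-t/n}\}}|K(x-y)||g(y)|\,dy\le t+C .
\]
Indeed, on $A_{0,t}$ we use H\"older's inequality, and on $B_t$ we use $|K(x-y)|\le Ce^{t/p'}$ and $\|g\|_{L^1(B_t)}\le Ce^{-t/p'}$. Consequently,
\[
|\sigma(x,t)|^{p'}\le L^0\big((t/L^0)^{p'}+o(1)\big)
\]
uniformly for $x\in\overline\Omega$ and $t\le L^0$. In particular,
\begin{equation}\label{gap}
t-|\sigma(x,t)|^{p'}\ge cL^0\qquad\text{for }L^0/2\le t\le3L^0/4 .
\end{equation}

\emph{Step 2: the optimal center and length.} For fixed $k$, $\sigma$ is continuous. Approximating $Dv$ in $L^p$ by bounded fields shows that $\sup_x|\sigma(x,t)|^{p'}=o(t)$ as $t\to\infty$. Hence $t-|\sigma(x,t)|^{p'}$ attains its minimum $d$ over $\overline\Omega\times[L^0/2,\infty)$ at some point $(x^1,L)$.

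Comparison with $(x^0,L^0)$ gives $d\le o(L^0)$. By \eqref{gap}, $L\ge3L^0/4$, which proves \eqref{min}. Together with \eqref{holder}, we also get $d=o(L)$.

Now move the origin to $x^1$, and choose the sign of $v$ so that $\sigma_0=\sigma(0,L)>0$. Normalize $w=\sigma_0^{p'-1}v$. Since $\Lambda$ is homogeneous of degree $p$ and $\Lambda(v)=1$, we obtain
\[
\Lambda=\sigma_0^{p'}=a_L(h)=L-d .
\]
Then \eqref{exc} gives $\Ex_L(h)=Y+(p-1)d$. This is $o(L)$, because $Y=o(\Lambda)$.
\end{proof}

\subsection{Estimates of the exponential term}
We keep the normalization of Proposition \ref{compare} and split the integral at the ball $B_{7L/8}$. As in \cite{CJLZ}, the exterior is subcritical after a truncation.

\begin{lemma}\label{outer}
We have
\[
\int_{\Omega\setminus B_{7L/8}}\big(e^{|v|^{p'}}-1\big)dx\le C(M/L)^{p'-1}.
\]
\end{lemma}

\begin{proof}
Let $t=15L/16$. By \eqref{elem} and \eqref{norm}, $\int_{A_{0,t}}|Dv|^p\le31/32$. By Lemma \ref{basic}(i), outside $B_{7L/8}$ we have
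\[
|K*(1_{B_t}Dv)|\le C(M/L)^{1/p}e^{(7L/8-t)/p'}\le1 .
\]
Hence, by \eqref{pot}, $e^{|v|^{p'}}$ is bounded in $L^r(\Omega\setminus B_{7L/8})$ for a fixed $r>1$. Since $e^z-1\le ze^z$, H\"older's inequality bounds the integral by $C\|v\|_{p'r'}^{p'}$. Finally, $\|v\|_{p'r'}\le C(M/L)^{1/p}$ by Lemma \ref{basic}(ii).
\end{proof}

Inside the ball, the estimates must not deteriorate with $M$, which may be unbounded as $\alpha\to\lambda$. They will involve only the inner excess
\[
T=1+\int_{B_{L/2}}b_h^L\le M .
\]
Put $U_0=B_L$ and $U_j=A_{L-j}$ for integers $1\le j\le\lceil L/8\rceil$. These sets cover $B_{7L/8}$.

\begin{lemma}\label{inner}
There is $\delta=\delta(p)>0$ such that, for $0\le j\le\lceil L/8\rceil$,
\[
\int_{U_j}e^{|v|^{p'}+\delta|w-\Lambda|}dx\le e^{-d+CT-\delta j}.
\]
\end{lemma}

\begin{proof}
We use \eqref{dec} on $U_j$, with $t=L-j$. The field $h1_{B_{L/2}}$ is $CT$-bounded, and $h$ is $CM$-bounded. By Lemma \ref{basic}(iii), the last two terms of \eqref{dec} are therefore bounded by
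\[
CT^{1/p}+CM^{1/p}e^{-cL}\le CT^{1/p}.
\]
Consider the first term. If $j=0$, then $\|h1_{B_{t-n}}\|_p^p\le CT$. If $j\ge1$, the part of $h$ in $B_{t+1+n}$ contributes at most $CT^{1/p}$ on $U_j$, by Lemma \ref{basic}(i), and the remaining part satisfies $\|h1_{A_{t-n,t+1+n}}\|_p^p\le CT$. In both cases, \eqref{pot} provides a function $\rho\ge0$ with
\[
|w-a_t(h)|\le CT^{1/p}(1+\rho)\ \text{ on }U_j,\qquad \int_{U_j}e^{\rho^{p'}}dx\le Ce^{j-L}.
\]
By \eqref{drift} and $a_L(h)=\Lambda$, we can thus write $w=\Lambda-j+\eta$ on $U_j$, where
\begin{equation}\label{eta}
|\eta|\le\varepsilon j+C_\varepsilon T+CT^{1/p}\rho .
\end{equation}

Define $\delta$ by $1+3\delta=2-2^{1-p'}$. By convexity, $(1-z)^{p'}\le1-(1+3\delta)z$ for $0\le z\le1/2$. Since $j\le\Lambda/2$, it follows that
\[
|v|^{p'}+\delta|w-\Lambda|\le\Lambda-(1+2\delta)j+C|\eta|+C\Lambda^{1-p'}|\eta|^{p'} .
\]
For fixed small $\varepsilon$ and large $k$ we have $\varepsilon j+C_\varepsilon T\le\Lambda$. By \eqref{eta}, the last two terms are then at most
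\[
C\varepsilon j+C_\varepsilon T+CT^{1/p}\rho+C(T/\Lambda)^{p'-1}\rho^{p'} .
\]
Fix $\varepsilon$ with $C\varepsilon\le\delta$. Young's inequality and $T=o(\Lambda)$ give
\[
|v|^{p'}+\delta|w-\Lambda|\le\Lambda-(1+\delta)j+CT+\rho^{p'} .
\]
We exponentiate and integrate over $U_j$, recalling that $\Lambda-L=-d$ and $T\ge1$.
\end{proof}

We can now prove the two upper bounds on which both theorems rest.

\begin{proposition}\label{upper}
We have
\begin{equation}\label{up1}
\Phi(w)\le CTe^{-d}.
\end{equation}
Moreover, for $0\le s\le L/8$,
\begin{equation}\label{up2}
\Phi(w)\le e^{-d}\mu_L(w,s)+e^{-d+CT}\Big(e^{-\delta s}+\frac1L\Big)+C\Big(\frac ML\Big)^{p'-1}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{id} and \eqref{norm},
\[
\int_{B_{L-s}}e^{|v|^{p'}}dx=e^{-d}\mu_L(w,s)+\int_{B_{L-s}}e^{|v|^{p'}}(1-e^{-R})\,dx .
\]
By \eqref{R} and Lemma \ref{inner}, the last integral is at most $e^{-d+CT}/L$. The set $B_{7L/8}\setminus B_{L-s}$ is covered by the $U_j$ with $j>s$, which contribute at most $e^{-d+CT-\delta s}$. Together with Lemma \ref{outer}, this proves \eqref{up2}.

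To prove \eqref{up1}, let $J=C_2T$ with a large constant $C_2$. Then $J=o(L)$. Put
\[
G=\{x\in\Omega\cap B_{L-J}:\ |w(x)-\Lambda|\le J\}.
\]
By Lemmas \ref{outer} and \ref{inner}, the complement of $G$ contributes at most $Ce^{-d}+o(1)$ to $\Phi(w)$.

Let $f=h1_{B_{L-J-n}}$. By \eqref{elem}, $\|f\|_p^p\le CT$. For $x\in G$ define $t(x)$ by
\[
e^{t(x)}=\min\{e^L,|x|^{-n}\}+(\mathcal Mf(x))^p .
\]
Then $t(x)\ge L-J\ge2L/3$ and $B(x,e^{-t(x)/n})\subset B_{L-J-n}$. Since $Dv=\Lambda^{-1/p}h$, inequality \eqref{hed} gives
\[
|v(x)-\sigma(x,t(x))|\le C\Lambda^{-1/p}.
\]
On $G$ we also have $|v|^{p'-1}\le C\Lambda^{1/p}$. By convexity and \eqref{min},
\[
|v(x)|^{p'}\le|\sigma(x,t(x))|^{p'}+C\le t(x)-d+C .
\]
Therefore
\[
\int_Ge^{|v|^{p'}}dx\le Ce^{-d}\int_Ge^{t(x)}dx\le Ce^{-d}\big(1+J+\|f\|_p^p\big)\le CTe^{-d}.
\]
We have shown that $\Phi(w)\le CTe^{-d}+o(1)$. By \eqref{blow}, the last term can be absorbed into the left-hand side.
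\end{proof}

\subsection{Attainability and proof of Theorem \ref{th1}}

\begin{proposition}\label{exist}
For all $1\le m<n$ and $0<\alpha<\lambda$, $S(\alpha)$ is finite. It is attained if $p>2$, and also if $\alpha$ is sufficiently small.
\end{proposition}

\begin{proof}
Fix $\alpha'<\lambda$ and let $0<\alpha\le\alpha'$. In this proof the constants may depend on $\alpha'$, but not on $\alpha$. Take a maximizing sequence for \eqref{S} with $\|\nabla^mu_k\|_p=1$. If a subsequence has a nonzero weak limit, then Lemma \ref{lions} and Vitali's theorem show that $S(\alpha)$ is finite and that the limit is an extremal.

Otherwise \eqref{blow} holds, with $\Phi(w)\to S_*(\alpha)\ge S_*(0)>0$, and we normalize as in Proposition \ref{compare}. By \eqref{up1}, $d\le\log M+C$. Since $Y\le X$, \eqref{norm} and Lemma \ref{eigen} give
\[
\Ex_L(h)\le\frac{\alpha'}\lambda(1+\varepsilon)\Ex_L(h)+(p-1)\log M+C_\varepsilon .
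\]
Taking $\varepsilon$ small, we find $T\le M\le C$. Consequently $Y\le X\le C\alpha$ and $-d\le Y/(p-1)\le C$. Now \eqref{up1} gives $S_*(\alpha)\le C$, which proves finiteness.

It remains to exclude this second case when $p>2$ or $\alpha$ is small. We do so by shortening the neck. Fix $\varepsilon\in(0,1)$ and a large number $s_1$. For large $k$, the sets
\[
A_{s,2s}\cup A_{L-2s,L-s},\qquad s=2^is_1,\quad 0\le i\le C/\varepsilon,
\]
are pairwise disjoint. Since $M\le C$, the integral of $b_h$ over one of them is at most $\varepsilon$. After passing to a subsequence, the corresponding $s\ge s_1$ does not depend on $k$.

Let $\tilde w$ be given by Proposition \ref{neck} with $N=4s$. Its excess is bounded by a constant, so Lemma \ref{gain} applies. In particular $E(\tilde w)\ge c_0s$. By \eqref{XY},
\[
Y(\tilde w)\ge X(\tilde w)-\frac{X(\tilde w)^2}{c_0s}\ge Y(w)-\frac{C\alpha^2}s-Ce^{-cs}.
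\]
Lemma \ref{gain}, Proposition \ref{neck} and \eqref{norm} now yield
\[
S_*(\alpha)\ge\Big(1-\frac{C(\alpha^2+\varepsilon)}s-Ce^{-cs}\Big)e^{-d}\mu_L(w,s/2)+c_0\big(s^{-1}+s^{1-p'}\big).
\]
On the other hand, \eqref{up2} gives
\[
e^{-d}\mu_L(w,s/2)\ge S_*(\alpha)-Ce^{-cs}-o(1).
\]
We combine these inequalities, let $k\to\infty$ and multiply by $s$. The result is
\begin{equation}\label{balance}
c_0\big(1+s^{2-p'}\big)\le C(\alpha^2+\varepsilon)+Cse^{-cs}.
\end{equation}
Here $s\ge s_1$, and the constants do not depend on $\alpha$, $\varepsilon$ or $s_1$. If $p>2$, then $p'<2$, and \eqref{balance} fails for large $s_1$. For any $p$, it fails when $\alpha$ and $\varepsilon$ are small and $s_1$ is large.
\end{proof}

Since $n>2m$ means $p>2$, this proves Theorem \ref{th1}.

\subsection{Nonexistence and proof of Theorem \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $p\le2$. In view of Proposition \ref{exist}, only the nonexistence statement remains. Suppose that $\alpha_k\uparrow\lambda$ and that $S_*=S_*(\alpha_k)$ is attained by $w_k$ for every $k$. By Corollary \ref{infty}, $\Phi(w_k)=S_*\to\infty$. Lemma \ref{lions} then shows that \eqref{blow} holds. We normalize as in Proposition \ref{compare}.

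\emph{Step 1: the inner excess is bounded and $Y\to\infty$.} Since $M=o(L)$, Lemma \ref{interior} gives $B_{L/8}\subset\Omega$. For the same reason, there is $t\in[L/4,L/2-1]$ with $\int_{A_t}b_h\le1$. By the definition of $T$,
\[
\int_{A_{0,t}}b_h\le\Ex_L(h)-T+1 .
\]
Proposition \ref{complete}, the inequality $X\ge Y$ and \eqref{norm} give
\[
\log S_*\ge-d+\frac T{p-1}-C .
\]
By \eqref{up1}, we also have $\log S_*\le-d+\log T+C$. Hence
\begin{equation}\label{Tb}
T\le C,\qquad cS_*\le e^{-d}\le CS_* .
\end{equation}
In particular $d\to-\infty$. Since $0\le M-1=Y+(p-1)d$, we conclude that
\begin{equation}\label{Yb}
Y\to\infty,\qquad M\le Y=o(L).
\end{equation}

\emph{Step 2: the gain from the exponential term.} Since $p\le2$, we have $p'-1\ge1$, and so $(M/L)^{p'-1}\le Y/L$. Take $s=L/8$ in \eqref{up2}. By \eqref{Tb}, \eqref{Yb} and $S_*\ge1$,
\begin{equation}\label{fin1}
e^{-d}\mu_L(w,L/8)\ge\Big(1-\frac{CY}L\Big)S_* .
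\end{equation}

\emph{Step 3: the loss from the perturbation.} Fix a large $k$, and lengthen the neck by applying Proposition \ref{neck} with $s=L/4$ and $N\ge L$. Here $\kappa\le M\le Y$. As $N\to\infty$, $E(\tilde w)\to\infty$ while $X(\tilde w)$ stays bounded. Hence $X(\tilde w)-Y(\tilde w)\to0$. Applying \eqref{low} to $\tilde w$ and letting $N\to\infty$, we obtain
\[
S_*\ge\exp\Big(\frac{X-\Ex_L(h)}{p-1}-\frac{CY}L\Big)\mu_L(w,L/8).
\]
By \eqref{XY} and \eqref{norm}, $X-\Ex_L(h)=Y^2/\Lambda-(p-1)d$. Together with \eqref{fin1}, this gives
\[
1\ge\Big(1-\frac{CY}L\Big)\exp\Big(\frac{Y^2}{(p-1)\Lambda}-\frac{CY}L\Big).
\]
Since $Y=o(L)$ and $\Lambda/L\to1$, taking logarithms yields $Y^2\le CY$. This contradicts \eqref{Yb}. Hence $S(\alpha)$ is not attained when $\alpha<\lambda$ is close enough to $\lambda$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{eigen}]
Suppose that the lemma fails for some $\varepsilon>0$. Then there are functions $w_k$, centers $x_k\in\overline\Omega$ and lengths $L_k$ whose excesses $\Ex_k$ satisfy
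\begin{equation}\label{contra}
\lambda\beta^{1-p}\|w_k\|_q^p\ge(1+\varepsilon)\Ex_k+k .
\end{equation}
By Lemma \ref{basic}(ii), $\|w_k\|_q^p\le C(1+\Ex_k)$, so $\Ex_k\to\infty$. Put $z_k=\Ex_k^{-1/p}w_k$. By the last inequality in \eqref{elem}, we can write $Dz_k=F_k+G_k$, where both fields vanish outside $\Omega$ and
\[
\|F_k\|_p^p\le1+\varepsilon/2,\qquad |G_k|\le C_\varepsilon\Ex_k^{-1/p}|g(\cdot-x_k)| .
\]
Thus $G_k\to0$ in $L^r$ for every $r<p$, and so $K*G_k\to0$ in $L^q_{loc}$. Along a subsequence, $F_k\rightharpoonup F$ in $L^p$. Convolution with $K$ is compact from $L^p(\Omega)$ to $L^q_{loc}$. Hence $z_k\to z:=K*F$ in $L^q_{loc}(\R^n)$.

The function $z$ belongs to $W^{m,p}_{loc}(\R^n)$ and vanishes outside $\Omega$, so $z\in W_0^{m,p}(\Omega)$. Passing to the limit in the sense of distributions gives $Dz=F$. By the definition of $\lambda$,
\[
\lambda\beta^{1-p}\|z\|_q^p\le\|F\|_p^p\le1+\varepsilon/2 .
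\]
By \eqref{contra}, the left-hand side is at least $1+\varepsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cut}]
If $m$ is even, take both fields equal to $g$ on $A_t$.

Let $m$ be odd. The dilations $h\mapsto\theta^mh(\theta\,\cdot)$ reduce the construction to $t=0$, and $|g|$ is comparable to $1$ on $A_0$. Since $g$ is radial, $h-g=\nabla z$ for some $z\in W^{1,p}_{loc}(\R^n\setminus\{0\})$. We choose $z$ with mean zero on $A_0$. As $n\ge2$, this annulus is connected, and the standard potential estimate gives
\[
|z(x)|\le C\int_{A_0}|x-y|^{1-n}|\nabla z(y)|\,dy\qquad\text{for a.e. }x\in A_0 .
\]
The function $\Psi$ is convex and increasing, and $\Psi(2s)\le C\Psi(s)$. Jensen's inequality and Fubini's theorem therefore yield
\[
\int_{A_0}\Psi(|z|)\le C\int_{A_0}\Psi(|\nabla z|).
\]
Let $\zeta$ be a fixed smooth function that vanishes in $B_1$ and equals $1$ outside $B_0$. Set
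\[
h^{\rm out}=g+\nabla(\zeta z),\qquad h^{\rm in}=g+\nabla\big((1-\zeta)z\big).
\]
These fields have the required values outside $A_0$. On $A_0$ they differ from $g$ by at most $C(|z|+|\nabla z|)$. The integral estimate now follows from \eqref{psi}.
\end{proof}

\end{document}
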